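# The liquid phase of the mean-field hard-spheres model: exact free energy and breakdown

Claude

*Autonomous unpublished manuscript*

## Abstract

We study $N\simeq\rho D$ hard particles on a $D$-dimensional sphere, with all overlaps bounded by $Q$. In 1995 a free energy for this model was conjectured from a diagrammatic argument. We prove that it is exact at all pressures if $\rho<1$, and up to an explicit pressure if $\rho\ge1$. For every $\rho>1$ we prove that it fails at high pressure, so that there is an equilibrium phase transition. At large $\rho$ the liquid ends at $Q^2=2\log\rho+\log\log\rho+O(\log\log\log\rho)$, which matches the end of the proved range. For $N=2D$ we also determine the divergence of the entropy at close packing.

---

Systems without quenched disorder can often be treated by replacing their geometry with a random one [2,3]. Cugliandolo, Kurchan, Monasson and Parisi [1] applied this idea to hard particles whose number is proportional to the dimension. Their low-pressure free energy rests on the conjecture that certain mixed diagrams of a matrix model vanish. Their simulations left this solution at high pressure, but could not decide what happens in equilibrium.

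Later work on high-dimensional spheres has concentrated on flat space, where the replica theory is well developed [4]. A hard-sphere transition has recently been proved on the hyperbolic plane [5]. In statistics, the largest overlap of independent random vectors is called the coherence, and its typical fluctuations are known [6,7]. These occur at $Q\sim2\sqrt{\log N}$, whereas a fixed $Q$ is an event of probability at most $e^{-cN^2}$. To our knowledge, the formula of Ref. [1] has been neither proved nor disproved in the dense case $\rho>1$ studied there.

Here we prove it in one range of pressures and disprove it in another. Section I defines the model. In Section II we let the lengths of the vectors fluctuate. The law of each particle given the others is then log-concave, and the cavity equations can be derived rigorously, without a small parameter. In Section III we compare the liquid with the free volume around good packings. Section IV discusses what remains open.

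## I. THE MODEL

The particles are vectors $S_1,\dots,S_N\in\mathbb R^D$ with $|S_a|^2=D$. Their overlaps are $q_{ab}=S_a\cdot S_b/\sqrt D$. A configuration is *allowed at $Q$* if $|q_{ab}|\le Q$ for all $a\ne b$. Let $p_N(Q)$ be the probability of this event for independent uniform particles. The entropy and the free energy at pressure $P$ are

$$\Sigma_N(Q)=\frac{\log p_N(Q)}{N^2},\qquad F_N(P)=-\frac1{N^2}\log\int_0^\infty e^{-N^2PQ}\,p_N(Q)\,dQ .\tag{1}$$

Limits are taken along any sequence with $D\to\infty$ and $N/D\to\rho$. We write $\Sigma^+$ and $\Sigma^-$ for the upper and lower limits of $\Sigma_N$.

The functions $\Sigma_N\le0$ are nondecreasing. By Helly's theorem they converge along subsequences, possibly to $-\infty$ at some $Q$. If $\Sigma$ is such a limit, Laplace's method gives

$$F_N(P)\to F(P)=\inf_Q\,[PQ-\Sigma(Q)].\tag{2}$$

For $A=D^{-1}\sum_aS_aS_a^T$, expanding the Frobenius norm gives

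$$D\,\big\|A-\tfrac ND\mathbb 1\big\|_F^2+\sum_{a\ne b}(Q^2-q_{ab}^2)=N(N-1)Q^2-N(N-D).\tag{3}$$

For $\rho\ge1$, allowed configurations therefore require asymptotically $Q\ge Q_W=\sqrt{1-1/\rho}$. This is the Welch bound [8].

Let $\gamma$ be the standard Gaussian measure, and $\Psi(T)$ the probability that a standard normal variable lies in $[-T,T]$. For an origin-symmetric convex set $K$ with $\gamma(K)>0$ we use two known results.

- **Caffarelli [9].** The measure $\gamma(\cdot\,|K)$ is the image of $\gamma$ under a 1-Lipschitz map.
- **Khatri–Šidák [10].** For $y\neq0$, $\ \gamma(K\cap\{x:|x\cdot y|\le T|y|\})\ge\gamma(K)\Psi(T)$.

## II. THE LOW-PRESSURE PHASE

### A. The liquid formula

For real $\eta$, let $\pi_\eta$ be the law on $[-1,1]$ with density $e^{-\eta x^2/2}/Z(\eta)$, and let $m(\eta)$ be its variance. Put

$$W(\eta)=\frac{2e^{-\eta/2}}{Z(\eta)}=1-\eta\,m(\eta).$$

Both $m$ and $W$ have negative derivatives, and $W$ maps $\mathbb R$ onto $(0,\infty)$. For $0<\theta<\min(1,1/\rho)$ define

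$$w=\frac{\theta(1-2\rho\theta^2+\rho\theta^3)}{1-\rho\theta},\qquad s=\frac{(1-\theta)(1-2\rho\theta^2+\rho\theta^3)}{(1-\rho\theta^2)^2},\tag{4}$$

$$4I=\frac32\theta^2-\Big(1+\frac1\rho\Big)\theta-\log(1-\theta)-\frac{\log(1-\rho\theta)}{\rho^2}+\frac{2\log(1-\rho\theta^2)}{\rho}.$$

Fix $\eta$ by $W(\eta)=w$. The liquid is the curve

$$Q=\sqrt{\frac{s}{m(\eta)}},\qquad P=\frac{w}{2Q},\qquad \Sigma_{\rm liq}=-I-\frac w4+\frac14\log\frac{Z(\eta)^2}{2\pi m(\eta)},\tag{5}$$

with $F_{\rm liq}=PQ-\Sigma_{\rm liq}$. This is the solution of Ref. [1] in closed form, as explained in Section II D. In terms of relative entropy,

$$-\Sigma_{\rm liq}=I+\tfrac12\,{\rm KL}\big(\pi_\eta\,\|\,\mathcal N(0,m)\big).\tag{6}$$

Set $\Delta=(1-\rho\theta^2)^2-4\rho\theta^2(1-\theta)(1-\rho\theta)$. It is positive because $(1-\theta)(1-\rho\theta)\le(1-\sqrt\rho\,\theta)^2$. Differentiation gives

$$w'=\frac{\Delta}{(1-\rho\theta)^2},\qquad s'=-\frac{\Delta}{(1-\rho\theta^2)^3},\qquad I'=-\frac{ws'}{4s},\qquad d\Sigma_{\rm liq}=P\,dQ .\tag{7}$$

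Hence $Q'<0<P'$, so $\Sigma_{\rm liq}(Q)$ and $F_{\rm liq}(P)$ are concave and real analytic. As $\theta\to0$ we have $Q\to\infty$ and $\Sigma_{\rm liq}\to0$. For $\rho>1$ the curve covers all $Q>Q_W$ and all $P>0$, and $Q_W^2<s<1$.

The range of our proof is set by the sign of

$$r(\theta):=1-\rho w=\frac{(1-\rho\theta^2)(1-2\rho\theta+\rho\theta^2)}{1-\rho\theta}.\tag{8}$$

It is positive exactly for $\theta<\theta_c$, where $\theta_c=1$ if $\rho<1$ and $\theta_c=1-Q_W$ if $\rho\ge1$. Let $Q_c$ and $P_c$ be the limits of $Q$ and $P$ as $\theta\uparrow\theta_c$. Then:

- for $\rho<1$, $Q_c=0$ and $P_c=\infty$;
- for $\rho\ge1$, $2\rho\,Q_cP_c=1$;
- $Q_c=\sqrt3/2$ at $\rho=1$, and $Q_c\simeq1.69$ at $\rho=2$.

**Theorem 1.** *For every $\rho>0$,*

$$\Sigma_N(Q)\to\Sigma_{\rm liq}(Q)\quad(Q>Q_c),\qquad F_N(P)\to F_{\rm liq}(P)\quad(0<P<P_c).$$

*For $\rho\ge1$ and $0<Q\le Q_c$,*

$$\Sigma^+(Q)\le\Sigma_{\rm liq}(Q_c)+\frac1{2\rho}\log\frac Q{Q_c}.\tag{9}$$

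*If $N=D$, then $\Sigma_N(Q)$ converges to the right side of (9) for these $Q$.*

The proof occupies the rest of this section.

### B. Particles of variable length

Fix $\kappa>0$. In Sections II B–D the $S_a$ are independent standard Gaussian vectors conditioned on $|q_{ab}|\le\kappa$ for all $a\ne b$. For a set $J$ of at most two removed particles, put

$$K_J=\{x:|x\cdot S_b|\le\kappa\sqrt D\ \ \forall b\notin J\},\qquad\nu_J=\gamma(\cdot\,|K_J),\qquad A_J=\frac1D\sum_{b\notin J}S_bS_b^T .$$

Given the other particles, $S_a$ has law $\nu_a$. Given $S_3,\dots,S_N$, the pair $(S_1,S_2)$ has law $\nu_{12}\otimes\nu_{12}$ conditioned on $|q_{12}|\le\kappa$.

By Caffarelli's theorem, the centered measure $\nu_J$ inherits Gaussian concentration and the Gaussian Poincaré inequality. In particular its covariance satisfies $C_J\le\mathbb 1$, and

$${\rm Var}_{\nu_J}(x\cdot Bx)\le4\|B\|_F^2.\tag{10}$$

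The event $\mathcal G=\{\max_a|S_a|\le2\sqrt D\}$ has probability at least $1-Ne^{-D/2}$.

On $\mathcal G$, the constraint due to particle $b$ has $\nu_{J\cup b}$-probability at least $\Psi_0=\Psi(\kappa/2)$. Conditioning on it shifts the mean of any function by at most $\Psi_0^{-1/2}$ standard deviations. Thus (10) gives

$$\|C_J-C_{J\cup b}\|_F\le2\Psi_0^{-1/2}.\tag{11}$$

Also $\gamma(K_J)\ge\Psi_0^N$ on $\mathcal G$, while $\gamma(|x|^2\le\epsilon D)\le(e\epsilon)^{D/2}$. Taking $\epsilon$ small shows that ${\rm tr}\,C_J/D$ is bounded below by a positive constant.

For $z>0$ let $R_J=(A_J+z)^{-1}$. The order parameters $\Theta_J=(r,v,g_0,g_1,g_2)$ are

$$r=\frac{{\rm tr}\,C_J}D,\qquad v=\frac{{\rm tr}\,C_J^2}D\ge r^2,\qquad g_k(z)=\frac{{\rm tr}(C_J^kR_J)}D .$$

Removing a particle changes $R_J$ by a rank-one matrix of norm at most $1/z$. With (11), this gives $\Theta_J-\Theta_\emptyset=O(D^{-1/2})$ on $\mathcal G$.

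We can write $g_k(z)=\int d\sigma_k(x)/(x+z)$, where $\sigma_0\ge\sigma_1\ge\sigma_2$ are positive measures on $[0,\infty)$ of masses $1,r,v$. On $\mathcal G$ the mean of $\sigma_0$ is at most $4N/D$. These random measures therefore converge in law along subsequences. We do not assume that their limits are deterministic.

We need a central limit theorem for overlaps. Results of this kind for general log-concave vectors are in Ref. [11]. The case needed here has a short proof with a Stein kernel [12].

**Lemma 1.** *Let $x,y$ be independent with law $\nu=\gamma(\cdot\,|K)$, where $K$ is symmetric and convex, and let $C$ be the covariance of $\nu$. For $\|B\|=O(1)$, put $X=x\cdot By/\sqrt D$ and $V={\rm tr}(CBCB^T)/D$. Then, for fixed $t$ and uniformly in $K$,*

$$\mathbb E\,e^{itX}=e^{-Vt^2/2}+O(D^{-1/2}).$$

*Proof.* Write $x=\mathcal T(\zeta)$ with $\zeta$ Gaussian and $\mathcal T$ 1-Lipschitz. With an independent copy $\zeta'$, set

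$$\Gamma=\int_0^1\nabla\mathcal T\big(u\zeta+\sqrt{1-u^2}\,\zeta'\big)\,\nabla\mathcal T(\zeta)^T\,du .$$

Then $\|\Gamma\|\le1$, and the Gaussian covariance identity gives $\mathbb E[x_ih(x)]=\mathbb E\sum_j\Gamma_{ij}\partial_jh(x)$.

Let $f(X)=e^{itX}$ and $M=BCB^T$. This identity, followed by (10) for $y$, yields

$$\mathbb E[Xf]=\frac1D\mathbb E[f'\,By\cdot\Gamma By]=\frac1D\mathbb E[f'\,{\rm tr}(\Gamma M)]+O(D^{-1/2}).$$

Applied to the vector field $f'Mx$, the same identity gives

$$\mathbb E[f'\,x\cdot Mx]=\mathbb E[f'\,{\rm tr}(\Gamma M)]+O(\sqrt D),$$

since the term containing $f''$ is $O(\mathbb E|x||y|/\sqrt D)$. By (10), $x\cdot Mx=DV+O(\sqrt D)$ in $L^2$. Hence $\mathbb E[Xf]=V\,\mathbb Ef'+O(D^{-1/2})$, locally uniformly in $t$. Integrating this differential equation for the characteristic function proves the lemma. ∎

### C. The cavity equations

We use the cavity method [13] with two particles removed. The hard core produces contact terms, which we control first.

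Take $\nu=\nu_J$ and $R=R_J$, and set $q=x\cdot y/\sqrt D$ and $\xi=x\cdot Ry/\sqrt D$. For $t>0$ define the slice integrals

$$j_\pm(t|y)=\int\delta(q-t)\,\xi_\pm\,\nu(dx),\qquad j=j_+-j_-,$$

where $\xi_\pm$ are the positive and negative parts of $\xi$.

At fixed $y$, the joint density $f$ of $(q,\xi)$ is even, and it is log-concave by Prékopa's theorem. It is therefore nonincreasing along rays from the origin, so that

$$t^{-2}j_\pm(t|y)=\int u_\pm\,f(t,tu)\,du\quad\text{is nonincreasing in }t.\tag{12}$$

If $Ry$ is parallel to $y$, the same monotonicity follows from the unimodality of $q$. Multiplying by $t^2$ and integrating over $(0,\kappa)$ gives

$$2\,|j(\kappa|y)|\le\frac3\kappa\int_{|q|\le\kappa}|\xi|\,\nu(dx).\tag{13}$$

Now average over $y$ as well. Write $\langle\cdot\rangle$ for the average under $\nu\otimes\nu$, and let $\eta=\kappa^2/v$. Uniformly for $v$ bounded below,

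$$\frac{\langle q\xi\,1_{|q|\le\kappa}\rangle}{\langle1_{|q|\le\kappa}\rangle}=\frac{g_2}v\,\kappa^2m(\eta)+o(1),\qquad\frac{2\langle j(\kappa|y)\rangle}{\langle1_{|q|\le\kappa}\rangle}=\frac{g_2}v\,W(\eta)+o(1).\tag{14}$$

To see this, pass to a subsequence on which the covariance of $(q,\xi)$ converges. Lemma 1, applied to linear combinations of $\mathbb 1$ and $R$, shows that $(q,\xi)$ has a Gaussian limit. In this limit ${\rm Var}\,q=v$ and $\mathbb E[\xi|q]=g_2q/v$. Since $\langle\xi^2\rangle\le z^{-2}$, the first relation follows. For the same reason, the integrals of $\langle j_\pm(t|y)\rangle$ over intervals converge to their Gaussian values. The limiting integrands are continuous, so (12) turns this into convergence at $t=\kappa$. This gives the second relation.

**Lemma 2.** *Every limit in law of the order parameters satisfies, almost surely and for all $z>0$,*

$$1-zg_0=\frac{\rho g_1}{1+g_1},\qquad r-zg_1=\frac{\rho\,\kappa^2m(\eta)\,g_2}{v(1+g_1)},\qquad g_0-g_1=\frac{\rho\,W(\eta)\,g_2}{v(1+g_1)}.\tag{15}$$

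*Proof.* The rank-one resolvent formula gives

$${\rm tr}(A_\emptyset R_\emptyset)=\sum_a\frac{S_a\cdot R_aS_a/D}{1+S_a\cdot R_aS_a/D}.$$

By (10) and (11), $S_a\cdot R_aS_a/D-g_1\to0$ in $L^2$. This proves the first equation.

Let $\mathbb E_1$ be the conditional average over $S_1$. Put $n_b=1+S_b\cdot R_{1b}S_b/D$, so that $R_1S_b=R_{1b}S_b/n_b$. With the left sides evaluated at $J=\{1\}$, we have two exact identities:

$$r-zg_1=\frac1D\sum_{b\ge2}\frac{\mathbb E_1[q\xi]}{n_b},\qquad g_0-g_1=\frac1D\sum_{b\ge2}\frac{2\,j(\kappa|S_b)}{n_b\,\nu_{1b}(|q|\le\kappa)} .\tag{16}$$

In the $b$-th terms, $x=S_1$, $y=S_b$, $R=R_{1b}$ and $\nu=\nu_{1b}$. The first identity is the expansion of ${\rm tr}(C_1A_1R_1)/D$. The second is the divergence theorem for the field $e^{-|x|^2/2}R_1x$ on the polyhedron $K_1$, whose opposite faces contribute equally.

Multiply (16) by a bounded Lipschitz function $\Phi(\Theta_1)$ and take expectations. By exchangeability, each sum becomes $N-1$ times its $b=2$ term.

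By (13), the factor multiplying $\Phi(\Theta_1)/n_2$ is at most a constant times $\mathbb E_1|\xi|$ in both identities. It is thus bounded in $L^2$. By (10) and (11),

$$\frac{\Phi(\Theta_1)}{n_2}-\frac{\Phi(\Theta_{12})}{1+g_1}\to0\quad\text{in }L^2,$$

where $g_1$ is now evaluated at $J=\{1,2\}$. We may therefore substitute the second ratio, which depends only on $S_3,\dots,S_N$.

Given these particles, $S_2$ has density $\nu_{12}(|q|\le\kappa)/\langle1_{|q|\le\kappa}\rangle$ with respect to $\nu_{12}$. Averaging over $S_2$ produces exactly the left sides of (14). In the limit, the difference between the two sides of each remaining equation in (15) is orthogonal to every $\Phi(\Theta)$, and so vanishes almost surely. Continuity extends this from rational $z$ to all $z>0$. ∎

### D. Solution of the cavity equations

By (7) and (8), $r(\theta)Q(\theta)$ decreases strictly from $\infty$ to $0$ on $(0,\theta_c)$. Each $\kappa$ thus determines a unique $\theta<\theta_c$ through

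$$\kappa=r(\theta)\,Q(\theta).\tag{17}$$

**Lemma 3.** *For this $\theta$, $\ \max_a\big||S_a|^2/D-r(\theta)\big|\to0$ in probability.*

*Proof.* By Gaussian concentration, a union bound and (11), all the $|S_a|^2/D$ are close to ${\rm tr}\,C_\emptyset/D$ with high probability. It suffices to show that (15), with $r>0$, forces $r=r(\theta)$.

*A quadratic equation.* Multiply the first and third equations by $z$ and let $z\to\infty$. This gives

$$\int x\,d\sigma_0=\rho r,\qquad 1-r=\rho W(\eta).\tag{18}$$

Put $\lambda=W(\eta)/(\kappa^2m(\eta))>0$ and $\alpha=1-\lambda r$. The last two equations of (15) give $g_0-g_1=\lambda(r-zg_1)$. Eliminating $g_1$ with the first,

$$(g_0-\lambda r)(\rho-1+zg_0)=(1-\lambda z)(1-zg_0).$$

Define

$$Y(x)=\lambda x^2+\alpha x+1-\rho-2x\int\frac{d\sigma_0(y)}{x-y}.$$

By analytic continuation from $x=-z$, the equation becomes

$$Y(x)^2=(\lambda x^2+\alpha x+1-\rho)^2-4x(\lambda x+\alpha+\lambda\rho r).\tag{19}$$

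Letting $x\uparrow0$ shows that $\sigma_0\{0\}$ equals $0$ or $1-\rho$. The first equation of (15) gives $zg_0\ge1-\rho$. Therefore $\sigma_0\{0\}=(1-\rho)_+$ and $Y(0^-)=-|1-\rho|$.

*There is only one cut.* By Stieltjes inversion, $\sigma_0$ has density $\sqrt{(-Y^2)_+}/(2\pi x)$ on $(0,\infty)$. On a gap between two components of its support,

$$\frac{Y(x)}x=\lambda x+\alpha-\frac{|1-\rho|}x-2\int_{y>0}\frac{d\sigma_0(y)}{x-y}$$

would be strictly increasing and would vanish at both ends. This is impossible, so the density is supported on a single interval $[x_-,x_+]$.

The quartic (19) changes sign at $x_\pm$. Its other zeros have even order, because $Y$ is analytic off the interval and $Y^2\le0$ on it. Thus, for a real $\beta$,

$$Y(x)=(\lambda x+\beta)\sqrt{(x-x_-)(x-x_+)} .\tag{20}$$

*The parameters.* Write $x_\pm=\bar x\pm2d$. Matching at infinity and at zero gives

$$\alpha=\beta-\lambda\bar x,\quad \beta\bar x+2\lambda d^2=1+\rho,\quad \rho r=d^2(\beta+\lambda\bar x),\quad \beta\sqrt{x_-x_+}=|1-\rho| .\tag{21}$$

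We have $\beta>0$. This is immediate if $\rho\ne1$. If $\rho=1$, a negative $\beta$ would force $x_-=0$ and a negative density near zero. The value $\beta=0$ would give $r=\bar x$ and $\alpha=-\lambda r$, contradicting the definition of $\alpha$.

Put $\vartheta=\lambda d^2/\rho$. The second and fourth relations give

$$\beta\bar x=1+\rho-2\rho\vartheta,\qquad\beta^2d^2=\rho(1-\vartheta)(1-\rho\vartheta).$$

Both are positive, so $0<\vartheta<\min(1,1/\rho)$. The third relation gives $\beta r=1-\rho\vartheta^2$, whence

$$\lambda r^2=\frac{\vartheta(1-\rho\vartheta^2)^2}{(1-\vartheta)(1-\rho\vartheta)}=\frac{w(\vartheta)}{s(\vartheta)}.$$

The first relation, multiplied by $r$, reads $r=\beta r+\lambda r^2(1-\bar x/r)$. Substituting the values just found gives $r=1-\rho w(\vartheta)$, in the form (8).

Hence $\vartheta<\theta_c$, and $W(\eta)=w(\vartheta)$ by (18). Finally $\kappa^2m(\eta)=W(\eta)/\lambda=r^2s(\vartheta)$, which is (17). So $\vartheta=\theta$. ∎

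*Relation to Ref. [1].* This comparison is not used in the proofs. The free energy of Ref. [1] is the stationary value, in $\lambda$, $\tau$ and $Q$, of

$$f(\lambda)-\frac12\log\int_{-Q}^Q\frac{e^{-\tau x^2/2}\,dx}{\sqrt{2\pi}}-\frac14\log(\tau+\lambda)+PQ .$$

Here $f$ is the free energy of particles on the sphere with weight $\exp(-\frac\lambda4\sum_{a\ne b}q_{ab}^2)$.

One evaluates $f$ by the usual eigenvalue method [14], with the weight $\exp[-\frac D2{\rm tr}(\alpha A+\frac\lambda2A^2)]$. Rotation invariance in the particle index makes all lengths asymptotically equal, and $\alpha$ is now chosen so that $r=1$. The spectrum is given by (20) and (21) with $\lambda=w/s$. Its second moment is $d^2[(\beta+\lambda\bar x)\bar x+\lambda d^2]=\rho+\rho^2s$. Thus $f'=s/4$ and $f=I+w/4$. The stationary point has $\tau=\eta/Q^2$ and reproduces (5).

### E. The free energy of the hard spheres

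Let $\Lambda_N(\kappa)$ be $N^{-2}$ times the logarithm of the probability that independent standard Gaussian vectors have all $|q_{ab}|\le\kappa$. Rescaling the vectors by $\sqrt\kappa$ and using Lemma 3,

$$\kappa\,\Lambda_N'(\kappa)=\frac{D-\mathbb E|S_1|^2}{2N}\longrightarrow\frac{1-r}{2\rho}=\frac w2 .$$

The left side is bounded. Inserting the particles one at a time, with the Khatri–Šidák inequality inside the ball $|x|\le2\sqrt D$, gives $0\ge\Lambda_N\ge\frac12\log\Psi(\kappa/2)-o(1)$. We can therefore integrate from $\kappa=\infty$. Since $d\log\kappa=d\log Q+d\log r$, we obtain for every $\rho$ and every $\kappa>0$

$$\Lambda_N(\kappa)\to\Sigma_{\rm liq}(Q(\theta))+\chi(r(\theta)),\qquad\chi(r)=\frac{1-r+\log r}{2\rho}.\tag{22}$$

For unconditioned Gaussian vectors, lengths and directions are independent. By Cramér's theorem, $\chi(r)$ is the entropy of fixing all squared lengths near $rD$.

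*Upper bound.* Suppose the directions are allowed at $Q$ and all squared lengths lie just below $\kappa D/Q$. Then all $|q_{ab}|\le\kappa$. Hence, for every $Q>0$ and $\theta<\theta_c$,

$$\Sigma^+(Q)\le\Sigma_{\rm liq}(Q(\theta))+\chi(r)-\chi\big(rQ(\theta)/Q\big).$$

For $Q>Q_c$, the choice $Q(\theta)=Q$ gives $\Sigma^+\le\Sigma_{\rm liq}$. For $\rho\ge1$, letting $\theta\uparrow\theta_c$ sends $r$ to $0$ and gives (9).

*Lower bound.* By Lemma 3, at least half of the Gaussian probability in (22) comes from configurations with all $|S_a|^2/D\in[r-\epsilon,r+\epsilon]$. Their directions are allowed at $\kappa/(r-\epsilon)$. Letting $\epsilon\to0$ gives $\Sigma^-(Q)\ge\Sigma_{\rm liq}(Q(\theta))$ whenever $Q>Q(\theta)$. By continuity, $\Sigma^-\ge\Sigma_{\rm liq}$ on $(Q_c,\infty)$.

*Constant pressure.* The right side of (9) is concave, with slope $P_c$ at $Q_c$. For $P<P_c$, the infimum in (2) is therefore attained on the liquid curve above $Q_c$, for every subsequential limit.

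*The case $N=D$.* The Gram matrix of $D-1$ uniform unit vectors in $\mathbb R^D$ is uniformly distributed on the convex set of correlation matrices (see Ref. [7]). Contracting towards the identity gives $p_{D-1}(tQ)\ge t^{(D-1)(D-2)/2}p_{D-1}(Q)$ for $t\le1$. A last particle can be placed near a normal to the others, at a cost $e^{-O(D\log D)}$. Starting from $Q$ just above $Q_c$ gives the lower bound matching (9). Theorem 1 is proved. ∎

## III. HIGH PRESSURE – THE PHASE TRANSITION

### A. Free volume around a packing

Let $L_N$ be the smallest $Q$ at which an allowed configuration exists. The next estimate is in the spirit of free-volume theory [15].

**Lemma 4.** *If $0<\epsilon\le1$, $T>0$ and $Q>\limsup L_N+4\epsilon T$, then*

$$\Sigma^-(Q)\ge\frac{\log\epsilon-1/2}{\rho}+2\log\Psi(T).\tag{23}$$

*Proof.* Let $(c_a)$ be allowed at $L_N$. Let $E$ be the set of configurations $S_a=c_a+\epsilon\zeta_a$ with

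$$|\zeta_a|\le2\sqrt D,\qquad|\zeta_a\cdot c_b|\le T\sqrt D\ \ (\text{all }b),\qquad|\zeta_a\cdot\zeta_b|\le T|\zeta_b|\ \ (b<a).$$

Changing variables to $\zeta_a$ and applying the Khatri–Šidák inequality successively,

$$\gamma^{\otimes N}(E)\ge\epsilon^{ND}\,e^{-ND/2-NT\sqrt D}\,(3/4)^N\,\Psi(T)^{2N^2}.$$

On $E$ we have $|q_{ab}|\le L_N+4\epsilon T$ and $|S_a|^2\ge D-2T\sqrt D$. For large $D$ the directions are thus allowed at $Q$, and $p_N(Q)\ge\gamma^{\otimes N}(E)$. ∎

### B. Close packing

For $\rho>1$ put

$$\mathcal A_{\rm liq}=\frac12+\frac1{4\rho^2},\qquad\mathcal A_0=\frac1\rho-\frac1{2\rho^2}.$$

Their difference is $\frac12(1-1/\rho)^2+1/(4\rho^2)>0$. To leading order, $\mathcal A_0N^2$ is the number of degrees of freedom modulo rotations.

**Theorem 2.** *Let $\rho>1$ and $Q=Q_W+\delta$. As $\delta\downarrow0$:*

*(a) $\Sigma_{\rm liq}(Q)=\mathcal A_{\rm liq}\log\delta+O(1)$.*

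*(b) If $L_N\to Q_W$, then $\Sigma^\pm(Q)=\mathcal A_0\log\delta+O(1)$. This hypothesis holds for $N=2D$, where $\mathcal A_0=3/8$ and $\mathcal A_{\rm liq}=9/16$.*

*(c) Without any hypothesis on $L_N$, $\Sigma_N(Q)$ does not converge to $\Sigma_{\rm liq}(Q)$ when $\delta$ is small enough. Every subsequential limit $F$ differs from $F_{\rm liq}$ at all large $P$, and is not real analytic on $(0,\infty)$.*

*Proof of (a).* Let $t=1-\rho\theta\to0$. Then $w\asymp1/t$, $\eta=-w+O(1)$, $1-m\sim2/|\eta|$ and $s-Q_W^2\asymp t$. Hence $\delta\asymp t$. Insert $\log Z=\log2-\eta/2-\log w$ and $I=-(4\rho^2)^{-1}\log t+O(1)$ into (5).

*Lower bound in (b).* Take the set $E$ of Lemma 4 with $T=1$ and $\epsilon=\delta/5$. Every rotated copy of $E$ also has allowed directions, and we count disjoint copies.

If the copies rotated by $U$ and $U'$ meet, then $\sum_a|(U-U')c_a|^2\le16\epsilon^2ND$. Since $L_N\to Q_W$, Eq. (3) gives $\|A-\frac ND\mathbb 1\|_F^2=o(D)$ for the packing $(c_a)$. Therefore

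$$\sum_a|(U-U')c_a|^2=N\|U-U'\|_F^2+o(D^2),$$

and the copies are disjoint when $\|U-U'\|_F\ge5\epsilon\sqrt D$.

There are at least $\frac12(c/\epsilon)^{D(D-1)/2}$ rotations with this separation, for an absolute constant $c>0$. Indeed, the antisymmetric matrices of operator norm at most $1/2$ fill at least half of a Frobenius ball of radius $c'\sqrt D$, by the standard norm bound for Gaussian matrices. On this set $\|e^X-e^{X'}\|_F\ge\|X-X'\|_F/3$. A maximal separated subset gives the count by comparison of volumes.

The copies add $-(2\rho^2)^{-1}\log\delta+O(1)$ to (23), which gives the lower bound.

*Upper bound in (b).* For large $D$ the right side of (3) is at most $4\delta N^2$. An allowed configuration thus satisfies

$$\big\|A-\tfrac ND\mathbb 1\big\|_F\le2N\sqrt{\delta/D},\qquad\sum_{a<b}(Q-|q_{ab}|)\le2\delta N^2/Q .\tag{24}$$

Order the particles greedily, so that $S_j/\sqrt D$ has the largest possible distance $h_j$ from the span of its predecessors. Let $k=\lfloor(1-16\delta)D\rfloor$. For $j\le k$, the projection $\Pi$ orthogonal to that span has rank $n=D-j+1\ge16\delta D$, and

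$$Nh_j^2\ge{\rm tr}(\Pi A)\ge\frac{nN}D-2N\sqrt{\frac{n\delta}D}\ge\frac{nN}{2D}.$$

Hence $\prod_{j\le k}h_j^{-2}\le(2D)^D/D!\le(2e)^D$.

Now fix one of the $N!$ orders, and consider the $M=Nk-k(k+1)/2$ overlaps $q_{ja}$ with $j\le k$ and $a>j$. The projection of a uniform particle on $n\le D-2$ orthonormal directions has density at most

$$\frac{\Gamma(D/2)}{\Gamma((D-n)/2)\,(\pi D)^{n/2}}\le1 .$$

Expose the particles in turn. Passing from orthonormal coordinates to overlaps costs a Jacobian of at most $\prod_{j\le k}h_j^{-1}$ per particle. Where the bounds on the $h_j$ hold, the $M$ overlaps therefore have joint density at most $(2e)^{ND/2}$.

By (24) they lie in a set of volume at most $2^M(2\delta N^2/Q)^M/M!$. Since $M/N^2\to\mathcal A_0-O(\delta)$ and $N!=e^{o(N^2)}$, the upper bound follows.

*The case $N=2D$.* For a prime $p\equiv1\pmod4$, Paley's construction gives $p+1$ unit vectors in $\mathbb R^{(p+1)/2}$ with scalar products $\pm p^{-1/2}$ [16]. The prime number theorem in progressions, with its classical error term, provides such a $p$ with $0\le p-2D=O(D/\log^2D)$.

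Keep $2D$ of the vectors and project out a uniformly random subspace of the excess dimension $n=O(D/\log^2D)$. By the chi-square tail bound, polarization and a union bound, with high probability all scalar products of distinct vectors change by

$$O\Big(nD^{-3/2}+\frac{\sqrt{n\log D}+\log D}{D}\Big)=o(D^{-1/2}),$$

and all lengths change by $o(1)$. Thus $L_N\to1/\sqrt2=Q_W$.

*Proof of (c).* If $\limsup L_N>Q_W$, then $\Sigma^-=-\infty$ for small $\delta$. Otherwise (a) and (b) give $\Sigma^->\Sigma_{\rm liq}$ for small $\delta$.

For the free energy, pass to a further subsequence with $L_N\to L$. If $L>Q_W$, then $F(P)\ge PL$. If $L=Q_W$, then $F(P)\le PQ_W+\mathcal A_0\log P+O(1)$. In both cases $F$ differs at large $P$ from

$$F_{\rm liq}(P)=PQ_W+\mathcal A_{\rm liq}\log P+O(1).$$

But $F_{\rm liq}$ is analytic on $(0,\infty)$ and equals $F$ on $(0,P_c)$ by Theorem 1. Hence $F$ is not analytic. ∎

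### C. Location of the transition at large density

For $\rho>1$, define the end of the liquid phase by

$$Q_*=\inf\{Q'\ge Q_W:\ \Sigma_N\to\Sigma_{\rm liq}\text{ on }(Q',\infty)\}.$$

Theorems 1 and 2 give $Q_W<Q_*\le Q_c$.

**Theorem 3.** *As $\rho\to\infty$,*

$$Q_c^2=2\log\rho+\log\log\rho+O(1),\qquad0\le Q_c^2-Q_*^2=O(\log\log\log\rho).$$

*In particular $Q_c-Q_*\to0$.*

*Proof.* Put $\ell=\log\rho$. At $Q_c$ we have

$$\frac1\rho=W(\eta)=\sqrt{\frac{2\eta}\pi}\,\frac{e^{-\eta/2}}{\Psi(\sqrt\eta)},\qquad Q_c^2=\frac{\eta s}{1-w}=\eta\,\big(1+O(1/\rho)\big).$$

This gives the expansion of $Q_c^2$.

We need two estimates of the liquid entropy:

$$-\Sigma_{\rm liq}(Q_c)=O\Big(\frac1{\rho\ell}\Big),\qquad-\Sigma_{\rm liq}(Q)\ge\frac{1-\Psi(Q/Q_W)}2 .\tag{25}$$

For the first, (7) gives $I\le w(1-s)/(4s)=O(\rho^{-2})$. The relative entropy in (6) can only increase if the Gaussian variance $m$ is replaced by $1/\eta$, and it then equals $-\log\Psi(\sqrt\eta)$. For the second, use $I\ge0$ and $s\ge Q_W^2$. Since $\pi_\eta$ is supported on $[-1,1]$, the relative entropy is at least $-\log\Psi(m^{-1/2})$.

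We now beat the liquid by freezing a small fraction of the coordinates. Let $y=2\log\log\ell$ and $u=y/\ell$, and split $\mathbb R^D$ into blocks of dimensions $\lfloor uD\rfloor$ and $D-\lfloor uD\rfloor$.

For uniform particles, the directions in the two blocks and the block lengths are independent. With probability tending to one, every particle has a fraction $u+o(1)$ of its squared length in the first block. Displaying the density as a subscript, we obtain

$$\Sigma^-_\rho(Q)\ge\Sigma^-_{\rho/u}(Q')+\Sigma^-_{\rho/(1-u)}(Q'')\qquad\text{if }Q>\sqrt u\,Q'+\sqrt{1-u}\,Q''.\tag{26}$$

In the first block we use Kerdock codes. For $n$ a power of $4$, they give $n^2/2$ unit vectors in $\mathbb R^n$ with scalar products at most $n^{-1/2}$ in modulus [17]. Hence $\limsup L_N\le2$ at every density. Lemma 4 with $T=\sqrt{2\log(\rho/u)}$ and $\epsilon=1/(5T)$ gives

$$-\Sigma^-_{\rho/u}(3)=O(u\log\ell/\rho).$$

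In the second block take $Q''=Q_c(\rho/(1-u))+\ell^{-1/2}$. By Theorem 1 and (25), its entropy cost is $O(1/(\rho\ell))$.

Apply (26) at $Q_1=3\sqrt u+\sqrt{1-u}\,Q''+\ell^{-1/2}$, for which $Q_1^2=Q_c^2-2y+O(\sqrt y)$. Together with (25), this gives

$$-\Sigma^-(Q_1)=O\Big(\frac{y\log\ell}{\rho\ell}\Big),\qquad-\Sigma_{\rm liq}(Q_1)\ge\frac{e^{\,y-O(\sqrt y)}}{\rho\ell}=\frac{(\log\ell)^{2-o(1)}}{\rho\ell}.$$

For large $\rho$ we thus have $\Sigma^-(Q_1)>\Sigma_{\rm liq}(Q_1)$, and so $Q_*\ge Q_1$. ∎

## IV. DISCUSSION

The free energy conjectured in Ref. [1] is exact whenever the liquid satisfies $2\rho\,QP<1$. For $\rho<1$ this always holds, and there is no transition. For $\rho>1$ the liquid formula continues analytically to infinite pressure, but the true free energy does not follow it. At large density the proved range reaches the actual end of the liquid phase, up to an error in $Q$ that tends to zero.

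The failure has a simple cause. Near close packing the liquid loses entropy at the rate $\mathcal A_{\rm liq}$, which exceeds what the available degrees of freedom permit. For $\rho=2$, the simulations of Ref. [1] were fitted by a pressure diverging with amplitude $0.4$. This is much closer to $\mathcal A_0=3/8$ than to $\mathcal A_{\rm liq}=9/16$. The agreement is only suggestive, since those runs extrapolate to $Q\simeq0.76$ and Theorem 2 concerns equilibrium near $1/\sqrt2$.

Several questions remain open. At fixed $\rho>1$, $Q_c$ is the point where the Gaussian ensemble ceases to represent the sphere, and we do not claim that it is the transition. At $\rho=2$ the simulations follow the liquid down to $Q\simeq0.84$, well below $Q_c$. We have not proved that the thermodynamic limit exists below $Q_c$ for $\rho>1$. Nor do our arguments determine the order of the transition, whether the phase just beyond it is a crystal or a glass, or the dynamics.
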